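\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\rep}{\overline{\rho}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
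\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}

\title{\bf Signatures $(p,p,2)$ and $(p,p,3)$ for almost all exponents,
without $S$-unit conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a totally real field that has degree at most $4$, or is abelian
over $\Q$ or over a quadratic field. Let $r\in\{2,3\}$ and let $\fP$ be any
prime of $K$. We show that, for all primes $p$ outside a set of density zero,
$a^p+b^p=c^r$ has no primitive, non-trivial solution in $\cO_K^3$ with
$\fP\mid b$. Nothing is assumed about class groups, $S$-unit equations or the
splitting of $r$. More generally, for these exponents we eliminate every
newform without complex multiplication attached to $Aa^p+Bb^p=Cc^r$, except
those that come from $a=\pm b$. Over $\Q$ this solves $a^p+b^p=Cc^r$ for every
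$C$ and almost all $p$. The proof shows that Kraus's method of auxiliary primes
almost always succeeds. It uses two analytic results from preprints of 2026:
a zero-free half-plane for Dedekind zeta functions and a bilinear estimate for
shifted primes.
\end{abstract}

\section{Introduction}
\subsection{Historical background}
Let $K$ be a totally real field, let $r\in\{2,3\}$ and let $A,B,C\in\cO_K$ be
non-zero. We study the equation
\begin{equation}\label{eq}
Aa^p+Bb^p=Cc^r,\qquad (a,b,c)\in\cO_K^3,
\end{equation}
for a varying prime $p$. We call a solution \emph{non-trivial} if $abc\ne0$,
and \emph{primitive} if no prime of $K$ divides two of $a,b,c$.

For $K=\Q$ and $A=B=C=1$ the equation was solved by Darmon and Merel
\cite{DM}. Bennett and Skinner \cite{BS} and Bennett, Vatsal and Yazdani
\cite{BVY} treated many other coefficients. In each case a solution gives a
Frey curve which is congruent modulo $p$ to one of finitely many newforms, and
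these newforms have to be eliminated.

Freitas and Siksek \cite{FS} found a way to do this over infinite families of
totally real fields, for signature $(p,p,p)$. I\c{s}ik, Kara and \"Ozman
\cite{IKO} carried it over to signature $(p,p,2)$. Our starting point is the
following extension of their work \cite{Mo}. Let $S_K$ be the set of primes of
$K$ above $r$, and put $k_2=6$, $k_3=3$.

\begin{theorem}[Mocanu]\label{mocanu}
Suppose that the $S_K$-class group of $K$ has no $r$-torsion. Let $\fP\in S_K$
be such that $|v_\fP(\alpha/\beta)|\le k_rv_\fP(r)$ whenever $\alpha,\beta$
are $S_K$-units and $\alpha+\beta$ is an $r$-th power in $K$. Then for $p$
large, $a^p+b^p=c^r$ has no primitive, non-trivial solution with $\fP\mid b$.
\end{theorem}

The hypotheses ensure that no troublesome newform exists, and they can fail.
For $r=2$ the second one fails in every field containing $\sqrt{2^k+1}$ for
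some $k\ge7$. When such a newform does exist, a method of Kraus
\cite{Kr1,Kr2} often eliminates it for one given $p$, by a computer search for
a suitable prime $q=np+1$. We prove that this search succeeds for almost
all~$p$.

\subsection{Our results}
We call a totally real field \emph{admissible} if it has degree at most $4$,
or is an abelian extension of a field of degree at most $2$. A statement holds
for \emph{almost all} $p$ if, for every $D>0$, it fails for only
$O_D(X/(\log X)^D)$ primes $p\le X$.

\begin{theorem}\label{first}
Let $K$ be admissible, let $r\in\{2,3\}$, let $C\in\cO_K$ be non-zero and let
$\fP$ be any prime of $K$. For almost all $p$, the equation $a^p+b^p=Cc^r$ has
no primitive, non-trivial solution with $\fP\mid b$.
\end{theorem}

For these fields, both hypotheses of Theorem \ref{mocanu} can therefore be
dropped at the cost of a set of exponents of density zero. We deduce this from
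a result for arbitrary coefficients. Let $S$ be the set of primes dividing
$rABC$, and put
\[
J_2(t)=\frac{2^6(1+4t)^3}{t},\qquad J_3(t)=\frac{3^3(1+t)(1+9t)^3}{t}.
\]
The Frey curve $E$ of a solution, recalled in Section \ref{freysec}, has
$j$-invariant $J_r(Bb^p/Aa^p)$.

\begin{theorem}[Main Theorem]\label{main}
Let $K$ be admissible, and fix $r,A,B,C$. For almost all $p$, every primitive,
non-trivial solution of \eqref{eq} with $a\ne\pm b$ satisfies one of the
following.
\begin{enumerate}
\item $\rep_{E,p}$ arises from a newform with complex multiplication, and its
image has order prime to $p$.
\item $\rep_{E,p}\sim\rep_{E',p}$ for an elliptic curve $E'/K$ without complex
multiplication, with good reduction outside $S$ and with
$j_{E'}=J_r(\pm B/A)$.
\end{enumerate}
\end{theorem}

In the next two results there is no divisibility condition on the solution.

\begin{theorem}\label{rational}
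Let $r\in\{2,3\}$ and let $C$ be any non-zero integer. For almost all $p$, the
equation $a^p+b^p=Cc^r$ has no solution in pairwise coprime integers with
$|ab|>1$.
\end{theorem}

\begin{theorem}\label{none}
Let $K$ be admissible. Suppose that $v_{\mathfrak m}(A)\ne v_{\mathfrak m}(B)$
for some prime $\mathfrak m\nmid r$, and that for each choice of sign there is
a prime $\mathfrak l\notin S$ with $r\nmid v_{\mathfrak l}(A\pm B)$. Then for
almost all $p$, equation \eqref{eq} has no primitive, non-trivial solution.
\end{theorem}

\begin{remark}
These results fall short of the full asymptotic statement in three ways.
\begin{itemize}
\item We do not show that the set of exceptional exponents is finite.
\item We do not reach every totally real field. Admissibility is used only to
find auxiliary primes, and the obstacle is Lemma \ref{typeI} for Artin
representations of degree at least $3$.
\item For $K\ne\Q$ we do not exclude case (i) in general. A positive answer to
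Serre's uniformity question over $K$ would exclude it.
\end{itemize}
\end{remark}

The proof compares two counts. Suppose that a newform $\ff$ occurs for many
exponents $p$ of size $x^{1-\eta}$. Then there are $x^{1-o(1)}$ primes $q=np+1$
of size $x$, with $p$ among these exponents, that have a factor of degree one
in $K$ (Theorem \ref{aux}). Modulo such a factor $(b/a)^p$ is $0$, $\infty$ or
a root of unity of small order. This forces a coincidence of Frobenius traces
which can happen at only $O(x^{1-\eta})$ primes (Theorem \ref{bad}). The
Eichler--Shimura conjecture is not needed.

The test at a single prime $q$ is due to Kraus. Averaging such a test over $p$
is the idea behind the work of Adleman, Heath-Brown and Fouvry \cite{AHB,Fo} on
the first case of Fermat's Last Theorem. Our count of coincidences is a version
of Serre's argument \cite{Se81} that is uniform in the root of unity.

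\subsection{Recent progress}
For recent work on signature $(p,p,p)$ see \cite{RQ,Sa}. We depend on two
advances in analytic number theory. Liu \cite{Liu}, building on \cite{OA1},
obtained a zero-free half-plane common to all Dedekind zeta functions. The
papers \cite{OA2,OA3} contain a new bilinear estimate, and use it to produce
primes $q$ for which $q-1$ has a very large prime factor. We must prescribe both
the set in which that factor lies and the Frobenius class of $q$, and we do so
in Section \ref{auxsec}.

These inputs are Theorems \ref{zerofree} and \ref{bilinear} below. They come
from recent preprints whose proofs we have not checked, and all our results
rely on them.

\subsection{Notational conventions}
The letters $p,q,\ell$ denote rational primes. For a number field $F$ we write
$G_F$ for its absolute Galois group, $n_F$ for its degree, $d_F$ for the
absolute value of its discriminant and $\N\fq$ for the norm of a prime. A
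\emph{newform} is a cuspidal Hilbert newform over $K$ of parallel weight $2$
and trivial character. We abbreviate complex multiplication to CM. The divisor
function is $\tau$, and $*$ is Dirichlet convolution. Implied constants may
depend on all the fixed data, such as $K,A,B,C,D$ and $\varepsilon$.

\section{Preliminaries}
\subsection{Modularity, irreducibility and level lowering}

\begin{theorem}\label{tools}
Let $K$ be totally real.
\begin{enumerate}
\item {\rm\cite{FLS}} The non-modular elliptic curves over $K$ have only
finitely many $j$-invariants.
\item {\rm\cite[Theorem 2]{FS2}} If $p$ is large in terms of $K$ and $E/K$ is
semistable at the primes above $p$, then $\rep_{E,p}$ is irreducible.
\item {\rm\cite[Theorem 7]{FS}} In the situation of (ii), suppose that $E$ is
modular and that $p\mid v_\fq(\Delta_\fq)$ for all $\fq\mid p$, where
$\Delta_\fq$ is the minimal discriminant. Remove from the conductor of $E$ the
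multiplicative primes $\fq$ with $p\mid v_\fq(\Delta_\fq)$. Then
$\rep_{E,p}\sim\rep_{\ff,\varpi}$ for a newform $\ff$ of the resulting level
and a prime $\varpi\mid p$ of its field of eigenvalues.
\end{enumerate}
\end{theorem}

For (ii) one applies the cited theorem to the Galois closure of $K$.

Let $\ff$ be a newform with rational eigenvalues $a_\fq(\ff)$. It has
semisimple representations $\rho_{\ff,\ell}\colon G_K\to\GL_2(\Z_\ell)$ with
cyclotomic determinant \cite{Ta}. At a prime $\fq$ not dividing $\ell$ or the
level, $\rho_{\ff,\ell}$ is unramified with Frobenius trace $a_\fq(\ff)$. By
\cite{Bl},
\begin{equation}\label{ram}
|a_\fq(\ff)|\le2\sqrt{\N\fq}.
\end{equation}
If $\ff$ has no CM, the image of $\rep_{\ff,\ell}$ contains $\SL_2(\F_\ell)$
for all large $\ell$ \cite[Proposition 0.1]{Di}. As $\SL_2(\F_\ell)$ is
perfect, it follows that for these $\ell$
\begin{equation}\label{big}
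\rep_{\ff,\ell}(G_F)\supseteq\SL_2(\F_\ell)\quad
\text{for every abelian extension }F/K.
\end{equation}

\subsection{Zeros of zeta functions}

\begin{theorem}[{\cite[Corollary 19.2]{Liu}}]\label{zerofree}
There is an absolute constant $\theta\in[1/2,1)$ such that no Dedekind zeta
function, and hence no Hecke $L$-function of a character of finite order,
vanishes in $\operatorname{Re}s>\theta$.
\end{theorem}

We fix such a $\theta$. Let $M/F$ be a Galois extension of number fields with
group $G$, and let $\cC\subseteq G$ be stable under conjugation. Insert Theorem
\ref{zerofree} in the explicit formula of Lagarias and Odlyzko
\cite[Theorem 7.1]{LO}, as one does with the Riemann hypothesis, and sum over
the at most $n_M$ classes in $\cC$. For $y\ge2$ this gives
\begin{equation}\label{cheb}
\sum_{\substack{\N\fQ\le y\\ \Frob_\fQ\in\cC}}\log\N\fQ
=\frac{|\cC|}{|G|}\,y+O\bigl(n_M(n_M+\log d_M)\,y^\theta\log^2y\bigr),
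\end{equation}
with an absolute implied constant. We also use the bound
\cite[Proposition 5]{Se81}
\begin{equation}\label{disc}
\log d_M\le|G|\log d_F+n_M\Bigl(\log|G|+\sum_\ell\log\ell\Bigr),
\end{equation}
where $\ell$ runs over the rational primes below those that ramify in $M/F$.

\subsection{Bilinear sums}\label{bilsec}
Let $x$ be large, and put $\cL=\log x$ and $W=\exp(\cL^{0.24})$. An integer is
\emph{rough} if all its prime factors exceed $W$, and \emph{smooth} if none
does. Fix numbers $0.1<e_1<\dots<e_\nu<0.2$. Let $\cP_i$ be the set of primes
in $[\exp(\cL^{e_i}),\exp(2\cL^{e_i})]$, and let $\omega_i(h)$ be the number of
these that divide $h$. Put
\[
V_i=\sum_{\ell\in\cP_i}\frac1\ell=\log2+o(1),\qquad
\cW(h)=\prod_{i=1}^\nu\frac{2^{1-\omega_i(h)}\,\omega_i(h)}{V_i}.
\]
Thus $0\le\cW\ll_\nu1$.

\begin{theorem}[\cite{OA2,OA3}]\label{bilinear}
Fix $\delta,C_0,D_0>0$, and let $\nu$ be large enough in terms of them. Let
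$H,H'\ge x^\delta$ with $HH'\asymp x$. Let $\alpha$ and $\beta$ be sequences
bounded by $\cL^{C_0}$ and supported on the rough integers in $[H,2H]$ and
$[H',2H']$ respectively. Suppose that for every fixed $R$
\begin{equation}\label{crit}
\sum_{m\in I}\alpha_m\psi(m)m^{it}\ll_RH\cL^{-R},
\end{equation}
uniformly for intervals $I$, Dirichlet characters $\psi$ of modulus at most
$\cL^R$ and real $t$ with $|t|\le x^2$. Let $\Phi$ be a function with
$|\Phi|\le1$ and $\Phi(\ell h)=\Phi(h)$ for all $h$ and all
$\ell\in\bigcup_i\cP_i$. Then, uniformly in these data,
\[
\sum_{m,n}\alpha_m\beta_n\,\Phi(mn-1)\,\cW(mn-1)\ll x\cL^{-D_0}.
\]
\end{theorem}

This is \cite[Theorem 3.1]{OA2}, with damping parameter $1/2$, for one
particular sequence $\alpha$. The passage to general $\alpha$ is the
coefficient criterion that \cite{OA3} extracts from that theorem. Condition
\eqref{crit} is our paraphrase of the criterion, with generous ranges for $I$,
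$\psi$ and $t$.

\begin{theorem}[{\cite[Theorem 1]{Ha}}]\label{harcos}
Let $\lambda(m)$ be the normalised coefficients of a fixed holomorphic or Maass
cusp form over $\Q$, of any level and character. Let $\phi$ be a fixed
$C^\infty$ function supported in $[1,2]$. For coprime positive integers $u,v$,
an integer $h\ne0$ and $X_1,X_2\ge1$,
\[
\sum_{um-vm'=h}\lambda(m)\overline{\lambda(m')}\,
\phi\Bigl(\frac{um}{X_1}\Bigr)\phi\Bigl(\frac{vm'}{X_2}\Bigr)
\ll(X_1+X_2)^{9/10+\varepsilon}.
\]
\end{theorem}

\section{Signatures \texorpdfstring{$(p,p,2)$ and $(p,p,3)$}{(p,p,2) and (p,p,3)}}
In Sections \ref{freysec}--\ref{tracesec}, $K$ is any totally real field.

\subsection{Frey curves}\label{freysec}
Let $(a,b,c)$ be a primitive, non-trivial solution of \eqref{eq}. As in
\cite{BS,BVY}, we attach to it the following curve $E/K$.
\[
\begin{array}{c|c|c|c}
r&E&\Delta_E&c_4\\ \hline
2&Y^2=X^3+2CcX^2+CAa^pX&2^6A^2BC^3(a^2b)^p&2^4C(Aa^p+4Bb^p)\\
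3&Y^2+3CcXY+C^2Aa^pY=X^3&3^3A^3BC^8(a^3b)^p&3^2C^3c(Aa^p+9Bb^p)
\end{array}
\]
The point $(0,0)$ has order $r$, and $j_E=J_r(t)$ with $t=Bb^p/Aa^p$. Let
$\fq\notin S$. If $\fq\nmid ab$ then $E$ has good reduction at $\fq$. If
$\fq\mid ab$ then $\fq\nmid c_4$, so the model is minimal at $\fq$, the
reduction is multiplicative and $p\mid v_\fq(\Delta_E)$.

\subsection{Images of inertia}

\begin{lemma}\label{inertia}
For $p$ large, the image of $\rep_{E,p}$ has order divisible by $p$ in each of
the following cases.
\begin{enumerate}
\item $A=B=1$, and some prime $\fP\mid r$ divides $b$.
\item $v_{\mathfrak m}(A)\ne v_{\mathfrak m}(B)$ for some prime
$\mathfrak m\nmid r$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Lemma 3.4]{FS} it is enough to find a prime, not above $p$, at which
the valuation of $j_E$ is negative and prime to $p$. In (i) we have
$v_\fP(j_E)=k_rv_\fP(r)-pv_\fP(b)$. In (ii) we have
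$v_{\mathfrak m}(t)\equiv v_{\mathfrak m}(B/A)\not\equiv0\pmod p$. Then
$v_{\mathfrak m}(j_E)$ equals $-v_{\mathfrak m}(t)$ if $v_{\mathfrak m}(t)>0$,
and $rv_{\mathfrak m}(t)$ if $v_{\mathfrak m}(t)<0$.
\end{proof}

\subsection{Level lowering}

\begin{lemma}\label{lower}
There is a finite set $\cF$ of newforms, with rational eigenvalues and levels
supported on $S$, with the following property. If $p$ is large and
$a\ne\pm b$, then $\rep_{E,p}$ is irreducible and
$\rep_{E,p}\sim\rep_{\ff,p}$ for some $\ff\in\cF$. For $\fq\notin S$ with
$\fq\nmid p$ we then have
\begin{equation}\label{cong}
a_\fq(\ff)\equiv
\begin{cases}
a_\fq(E)\pmod p&\text{if }\fq\nmid ab,\\
\pm(\N\fq+1)\pmod p&\text{if }\fq\mid ab.
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
If $E$ is not modular, Theorem \ref{tools}(i) confines $(b/a)^p$ to a finite
set independent of $p$. For $p$ large, Northcott's theorem then makes $b/a$ a
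root of unity, so $a=\pm b$. Hence $E$ is modular, and parts (ii) and (iii) of
Theorem \ref{tools} apply. The resulting level is supported on $S$, with
exponents bounded in terms of $K$. So $\ff$ lies in a finite set. Comparing
Frobenius traces gives \eqref{cong} modulo $\varpi$.

If $\ff$ does not have rational eigenvalues, fix $\fq\notin S$ with
$a_\fq(\ff)\notin\Q$. By \eqref{cong}, either $\fq\mid p$ or $p$ divides the
norm of one of the non-zero numbers $a_\fq(\ff)-u$, where $u\in\Z$ and
$|u|\le\N\fq+1$. This bounds $p$.
\end{proof}

\subsection{Coincidences of traces}\label{tracesec}
Fix $\ff\in\cF$ without CM. For a root of unity $\zeta$ put
$j_\zeta=J_r(\zeta B/A)$, and let $E_\zeta/K(\zeta)$ be the curve
\[
Y^2+XY=X^3-\frac{36}{j_\zeta-1728}X-\frac1{j_\zeta-1728}.
\]
It has $j$-invariant $j_\zeta$ and discriminant $j_\zeta^2/(j_\zeta-1728)^3$.
If $j_\zeta$ is $0$ or $1728$ we take instead $Y^2=X^3+1$ or $Y^2=X^3+X$. We
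say that $\ff$ \emph{matches} $\zeta$ if
\[
(\tr\rho_{\ff,2})^2=(\tr\rho_{E_\zeta,2})^2\quad\text{on }G_{K(\zeta)}.
\]

\begin{lemma}\label{match}
If $\ff$ matches $\zeta$, then $E_\zeta$ has no CM, and it has a quadratic
twist $E'$ such that $\rho_{E',\ell}$ and $\rho_{\ff,\ell}|_{G_{K(\zeta)}}$ are
isomorphic over $\Q_\ell$ for all $\ell$. Moreover, $\ff$ matches only finitely
many roots of unity.
\end{lemma}
\begin{proof}
The two $2$-adic representations are semisimple and have the same determinant.
So their trace-zero adjoints have equal characters, and are conjugate under
$\mathrm O_3=\{\pm1\}\times\mathrm{SO}_3$ over $\overline\Q_2$. Since
$\mathrm{SO}_3=\PGL_2$, the representations differ by a character, whose square
is trivial. This gives $E'$, and Frobenius traces give the isomorphism for all
$\ell$. By \eqref{big}, $E'$ has no CM.

Suppose that $\ff$ also matches $\zeta'$. By Faltings' isogeny theorem,
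$E_{\zeta'}\simeq E_\zeta/Z$ over $\overline K$ for a finite cyclic subgroup
$Z$. As $E_\zeta$ has no CM, $Z$ is determined by $j_{\zeta'}$. So $Z$ is
stable under the absolute Galois group of the maximal cyclotomic extension of
$K$. By Serre's theorem \cite{Se72}, this group acts on the torsion of
$E_\zeta$ through an open subgroup of $\SL_2(\widehat\Z)$. Hence there are only
finitely many $Z$, and so only finitely many $j_{\zeta'}$ and $\zeta'$.
\end{proof}

For $x$ large put
\[
\eta=\frac{1-\theta}{100},\qquad N=2x^\eta.
\]
Let $\fq\notin S$ be a prime of $K$ whose norm is a prime $q\in[x,2x]$. We call
$\fq$ \emph{bad} if one of the following holds.
\begin{itemize}
\item[(a)] $a_\fq(\ff)=\pm2$.
\item[(b)] There are a root of unity $\zeta$ of order at most $N$ which $\ff$
does not match, a prime $\fQ\mid\fq$ of $K(\zeta)$ of norm $q$, and an elliptic
curve over $\F_q$ with $j$-invariant $j_\zeta\bmod\fQ$ and Frobenius trace
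$a_\fq(\ff)$.
\end{itemize}

\begin{theorem}\label{bad}
The number of bad primes is $O(x^{1-\eta})$.
\end{theorem}
\begin{proof}
Fix $\zeta$ as in (b) and put $F=K(\zeta)$. No implied constant below depends
on $\zeta$. Let $\Sigma$ consist of the primes of $F$ that divide $6ABC$ or at
which $E_\zeta$ has bad reduction. The height of $j_\zeta$ is bounded and
$n_F\ll N$, so
\[
\sum_{\fQ\in\Sigma}\log\N\fQ\ll N.
\]
Also $\log d_F\ll N\log N$. Let $M/F$ be Galois of degree at most $x$, and
unramified outside $\Sigma$ and the primes above one $\ell\le x$. By
\eqref{disc}, $\log d_M\ll[M:F]N^2$. So for $y\le2x$ the error term in
\eqref{cheb} is
\begin{equation}\label{err}
O\bigl([M:F]^2N^3x^\theta\log^2x\bigr).
\end{equation}
For $\fQ\notin\Sigma$ let $a_\fQ(\ff)\in\Z$ be the trace of $\Frob_\fQ$ in the
representations attached to $\ff$. By \eqref{ram} it has absolute value at most
$2\sqrt{\N\fQ}$.

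\medskip\noindent
\textbf{Step 1:} \emph{There is a prime $\fQ_0\notin\Sigma$ with $\N\fQ_0\le x$
and $a_{\fQ_0}(\ff)^2\ne a_{\fQ_0}(E_\zeta)^2$.}

We use the Faltings--Serre argument. Let
$\mathcal R\subseteq M_4(\Z_2)\times M_4(\Z_2)$ be the $\Z_2$-span of the image
of $G_F$ under $\rho_{\ff,2}^{\otimes2}\times\rho_{E_\zeta,2}^{\otimes2}$. The
image of $G_F$ in $(\mathcal R/2\mathcal R)^\times$ has order at most $2^{32}$,
and the field it cuts out is unramified outside $\Sigma$. By \eqref{cheb} and
\eqref{err}, each element of this image comes from a Frobenius element at a
prime outside $\Sigma$ of norm at most $x$. By Nakayama's lemma these Frobenius
elements span $\mathcal R$. The difference of the two traces is a linear form
on $\mathcal R$, and it is non-zero because $\ff$ does not match $\zeta$. So it
is non-zero at one of them.

\medskip
The non-zero integer
$\N\fQ_0\cdot(a_{\fQ_0}(\ff)^2-a_{\fQ_0}(E_\zeta)^2)$ is $O(x^2)$. We can
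therefore choose a prime $\ell\in[x^{4\eta},2x^{4\eta}]$ that does not divide
it. Let $G$ be the image of $G_F$ under
$\rep_{\ff,\ell}\times\rep_{E_\zeta,\ell}$.

\medskip\noindent
\textbf{Step 2:} \emph{$G$ contains $\SL_2(\F_\ell)\times\{1\}$.}

Let $G_1,G_2$ be the projections of $G$, and $\overline G_1,\overline G_2$
their images in $\PGL_2(\F_\ell)$. By \eqref{big},
$G_1\supseteq\SL_2(\F_\ell)$. The two determinants agree on $G$, so
$\{g:(g,1)\in G\}$ is a normal subgroup of $\SL_2(\F_\ell)$. If the claim
fails, this subgroup lies in $\{\pm1\}$, and $G$ defines a surjection
$G_2\to\overline G_1$. Then $G_2$ is non-solvable of order divisible by $\ell$,
so it contains $\SL_2(\F_\ell)$.

Each $\overline G_i$ is thus $\PSL_2(\F_\ell)$ or $\PGL_2(\F_\ell)$. The
surjection kills the scalars, since $\overline G_1$ has trivial centre. By the
simplicity of $\PSL_2(\F_\ell)$ it induces an isomorphism
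$\overline G_2\to\overline G_1$. Any such isomorphism is conjugation by an
element of $\PGL_2(\F_\ell)$, and so preserves $\tr^2/\det$. Hence
$(\tr g_1)^2=(\tr g_2)^2$ for all $(g_1,g_2)\in G$. This is false for
$\Frob_{\fQ_0}$, by the choice of $\ell$.

\medskip\noindent
\textbf{Step 3:} \emph{Counting.}

Let $\cC=\{(g_1,g_2)\in G:\tr(g_1^{12})=\tr(g_2^{12})\}$. Two elliptic curves
over $\F_q$ with the same $j$-invariant become isomorphic over $\F_{q^{12}}$.
So every $\fQ$ as in (b), outside $\Sigma$, has $\Frob_\fQ\in\cC$.

On a coset of $\SL_2(\F_\ell)\times\{1\}$, both $g_2$ and $\det g_1$ are fixed,
and $\tr(g_1^{12})$ is a monic polynomial of degree $12$ in $\tr g_1$. Each
value of $\tr g_1$ is taken by at most $\ell(\ell+1)$ of the $\ell(\ell^2-1)$
elements of the coset. Hence $|\cC|/|G|\ll1/\ell$. Since $|G|\le\ell^8$,
\eqref{cheb} and \eqref{err} bound the number of such $\fQ$, including those in
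$\Sigma$, by
\[
O\bigl(x/\ell+\ell^{16}N^3x^\theta\log^2x\bigr)
=O\bigl(x^{1-4\eta}+x^{\theta+68\eta}\bigr)=O(x^{1-4\eta}).
\]
There are at most $N^2$ choices of $\zeta$, so $O(x^{1-2\eta})$ primes satisfy
(b). The same count for $\rep_{\ff,\ell}$ alone, with the set of matrices of
trace $\pm2$, shows that $O(x^{1-4\eta})$ primes satisfy (a).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The following lemma is the only place where admissibility is used.

\begin{lemma}\label{class}
Let $K$ be admissible and let $m\ge1$. There are a finite Galois extension
$M/\Q$, whose group has an abelian subgroup of index at most $2$, and a
conjugacy class $\cC$ in that group with the following property. Every large
prime $q$ with $\Frob_q\in\cC$ is the norm of a prime of $K$ and satisfies
$\gcd(q-1,m)\le2$.
\end{lemma}
\begin{proof}
Let $\widetilde K$ be the Galois closure of $K$, which is totally real. If $K$
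is quartic with group $A_4$ or $S_4$, let $M_0\subset\widetilde K$ be the fixed
field of the normal Klein four-group, and let $g\in\Gal(M_0/\Q)$ have order
$3$. Every lift of $g$ to $\widetilde K$ is then a $3$-cycle, so it has a fixed
point. For all other admissible $K$ take $M_0=\widetilde K$ and $g=1$. In each
case $\Gal(M_0/\Q)$ has an abelian subgroup of index at most $2$, and a large
prime with Frobenius conjugate to $g$ has a factor of degree one in $K$.

Put $M=M_0(\zeta_m)$, where $\zeta_m$ has order $m$. Its Galois group also has
an abelian subgroup of index at most $2$. Lift $g$ to an element $\tilde g$ of
odd order $e$, and let $\cC$ be the class of $\tilde g\iota$, where $\iota$ is
complex conjugation. This element restricts to $g$ on $M_0$. If
$\Frob_q\in\cC$ then $q^e\equiv-1\pmod m$, so $\gcd(q-1,m)\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lower} we may treat one $\ff\in\cF$ at a time. If $\ff$ has CM,
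then over $\overline\F_p$ the representation $\rep_{E,p}$ is induced from a
character of a quadratic extension of $K$, and (i) holds. If $\ff$ matches $1$
or $-1$, then (ii) holds with the curve $E'$ of Lemma \ref{match}. This curve
has good reduction outside $S$ because $\rho_{\ff,r}$ is unramified there.

Suppose now that $\ff$ has no CM and matches neither $1$ nor $-1$. We must show
that for almost all $p$ no solution has $\rep_{E,p}\sim\rep_{\ff,p}$. If this
is false, there are $D>0$ and arbitrarily large $P$ such that the set $\cE$ of
exponents $p\in(P,2P]$ with such a solution has at least $P/(\log P)^D$
elements. Define $x$ by $P=x^{1-\eta}$.

Let $m$ be a common multiple of the orders of the finitely many roots of unity
that $\ff$ matches, and take $M$ and $\cC$ from Lemma \ref{class}. By Theorem
\ref{aux} below, there are $\gg x/(\log x)^{D+1}$ primes
\[
q=np+1\in[x,2x],\qquad p\in\cE,\qquad\Frob_q\in\cC.
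\]
Each is the norm of a prime $\fq\notin S$. By Theorem \ref{bad} we can choose
one for which $\fq$ is not bad. Note that $n\le2x/P=N$ and $4\sqrt q<p$. Let
$(a,b,c)$ be a solution with this exponent $p$ and with
$\rep_{E,p}\sim\rep_{\ff,p}$.

\medskip\noindent
\textbf{Case (1):} $\fq\mid ab$. By \eqref{cong},
$a_\fq(\ff)\equiv\pm(q+1)\equiv\pm2\pmod p$. By \eqref{ram} we get
$a_\fq(\ff)=\pm2$, so $\fq$ is bad.

\medskip\noindent
\textbf{Case (2):} $\fq\nmid ab$. By \eqref{cong}, \eqref{ram} and Hasse's
bound, $a_\fq(\ff)=a_\fq(E)$. The residue $z\in\F_q^\times$ of $(b/a)^p$ has
order $n_0$ dividing $n$. As $n_0\mid q-1$, the prime $\fq$ splits completely
in $K(\zeta_{n_0})$. Let $\fQ$ be a prime above it, and let $\zeta$ be the root
of unity of order $n_0$ that reduces to $z$ modulo $\fQ$. Then
$j_E\equiv j_\zeta\pmod\fQ$. If $\ff$ matched $\zeta$, then $n_0$ would divide
$\gcd(q-1,m)$, giving $\zeta=\pm1$, which we have excluded. So $\fq$ is bad.

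\medskip
Both cases contradict the choice of $\fq$.
\end{proof}

\subsection{Proof of Theorem \ref{first}}
\begin{proof}
Here $A=B=1$. The numbers
\[
J_2(1)=8000,\quad J_2(-1)=1728,\quad J_3(1)=54000,\quad J_3(-1)=0
\]
are $j$-invariants of CM curves, so case (ii) of Theorem \ref{main} cannot
occur. A primitive solution with $\fP\mid b$ has $a\ne\pm b$ and $\fP\nmid C$.
If $\fP\mid r$, then Lemma \ref{inertia}(i) excludes case (i) as well. If
$\fP\nmid r$, then $\fP\notin S$, and \eqref{cong} at $\fP$ contradicts
\eqref{ram} for $p$ large.
\end{proof}

\subsection{Proof of Theorem \ref{rational}}
\begin{proof}
A solution with $|ab|>1$ is non-trivial and has $a\ne\pm b$. As above, for
almost all $p$ it falls under case (i) of Theorem \ref{main}, so $\rep_{E,p}$
is not surjective. Lemos \cite[Theorem 1.1]{Le}, building on \cite{DM}, proved
that a non-CM curve over $\Q$ with a non-trivial rational cyclic isogeny has
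surjective mod $p$ representation for all $p>37$. Since $E$ has a rational
point of order $r$, it must have CM, and so $j_E\in\Z$. But for $p>6$ the
number $J_r(b^p/a^p)$ has negative valuation at every prime dividing $ab$.
\end{proof}

\subsection{Proof of Theorem \ref{none}}
\begin{proof}
If $a=\pm b$, then $a$ is a unit and
$v_{\mathfrak l}(A\pm B)=rv_{\mathfrak l}(c)$, contrary to the hypothesis. So
Theorem \ref{main} applies, and Lemma \ref{inertia}(ii) excludes case (i).

In case (ii) put $t=\pm B/A$, and take the prime $\mathfrak l$ for this sign.
The curve $E'$ has good reduction at $\mathfrak l$ and $j_{E'}\ne0,1728$. From
$j=c_4^3/\Delta$ and $j-1728=c_6^2/\Delta$ we get
$3\mid v_{\mathfrak l}(j_{E'})$ and $2\mid v_{\mathfrak l}(j_{E'}-1728)$. Now
\[
J_2(t)-1728=\frac{2^6(1+t)(8t-1)^2}{t},\qquad
J_3(t)=\frac{3^3(1+t)(1+9t)^3}{t}.
\]
So $r$ divides $v_{\mathfrak l}(1+t)=v_{\mathfrak l}(A\pm B)$, a contradiction.
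\end{proof}

\section{Auxiliary primes}\label{auxsec}
It remains to prove the following theorem. This section does not use
Section~3.

\begin{theorem}\label{aux}
Let $M/\Q$ be a finite Galois extension whose group $G$ has an abelian subgroup
of index at most $2$, and let $\cC$ be a conjugacy class of $G$. Fix
$0<\eta<1/10$ and $D>0$. Let $x$ be large, put $P=x^{1-\eta}$, and let $\cE$ be
any set of at least $P/(\log x)^D$ primes in $(P,2P]$. Then there are
$\gg x/(\log x)^{D+1}$ primes $q\in[x,2x]$ such that $\Frob_q\in\cC$ and $q-1$
has a prime factor in $\cE$.
\end{theorem}

\subsection{Set-up}
We use the notation of Section \ref{bilsec}, with $\delta=\eta/100$,
$C_0=D+20$, $D_0=D+2$ and a fixed $\nu$ for which Theorem \ref{bilinear} holds.
Put $U=x^\delta$ and $\gamma=\sum_{p\in\cE}1/p$, so that
$\cL^{-D}/2\le\gamma\le1$. Let $\Phi(h)=1-\gamma$ if $h$ has a prime factor in
$\cE$, and $\Phi(h)=-\gamma$ otherwise. This function satisfies the conditions
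of Theorem \ref{bilinear}. Since $P^2>2x$,
\begin{equation}\label{Phi}
\Phi(h)=\sum_{p\in\cE}\Bigl(1_{p\mid h}-\frac1p\Bigr)\qquad(1\le h\le2x).
\end{equation}
For a fixed real $C^\infty$ function $\phi$ supported in $[1,2]$, put
\[
T_\phi(u)=\sum_ku(k)\,\phi(k/x)\,\Phi(k-1)\,\cW(k-1).
\]

We call a quantity \emph{negligible} if it is $O_R(x\cL^{-R})$ for every $R$.
We call $u$ \emph{divisor-bounded} if $u(k)\ll(\cL\tau(k))^{O(1)}$ for
$k\le2x$. By the Cauchy--Schwarz inequality and the bounds for moments of
$\tau$, a sum of terms of size $(\cL\tau(k)\tau(k-1))^{O(1)}$ is negligible if
it runs over only $O(x\exp(-\cL^{0.1}))$ integers $k\le2x$.

For fixed $j\ge0$, Rankin's trick gives
\begin{equation}\label{rankin}
\sum_{\substack{e>U\\ e\text{ smooth}}}\frac{\tau(e)^j}{e}
\le U^{-1/\log W}\prod_{\ell\le W}\bigl(1+O(1/\ell)\bigr)\ll\exp(-\cL^{0.7}).
\end{equation}
So in such sums we may ignore the $k$ for which $k$ or $k-1$ has a smooth
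divisor greater than $U$.

Write $\cW=1*\kappa$. Then $\kappa(e)\ll\tau(e)$, and $\kappa$ is supported on
squarefree products of primes from the sets $\cP_i$. These products are smooth.
With negligible error we may therefore make the replacement
\begin{equation}\label{trunc}
\cW(k-1)\ \longmapsto\ \sum_{e\mid k-1,\ e\le U}\kappa(e).
\end{equation}

Let $\sigma$ be an irreducible complex representation of $G$. Let $\lambda$,
$\mu_\sigma$ and $\Lambda_\sigma$ be the coefficients of the Dirichlet series
$L(s,\sigma)$, $1/L(s,\sigma)$ and $-L'/L(s,\sigma)$. Then
$|\lambda|,|\mu_\sigma|\le\tau$ and $|\Lambda_\sigma|\le2\Lambda$. By the
hypothesis on $G$ there are two possibilities. If $\sigma$ has degree $1$, then
$\lambda$ is a Dirichlet character $\chi$. Otherwise $\sigma$ has degree $2$
and is induced from a quadratic field. Then $\lambda$ is the coefficient
sequence of a holomorphic or Maass cusp form, by the constructions of Hecke and
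Maass.

We write $u^\flat$ for the restriction of $u$ to rough integers, so that
$(u*v)^\flat=u^\flat*v^\flat$. Subscripts $\le U$ and $>U$ denote restriction
to those ranges.

\subsection{Type I sums}

\begin{lemma}\label{typeI}
If $\xi$ is divisor-bounded and supported on $[1,U^2]$, then
$T_\phi(\xi*\lambda^\flat)$ and $T_\phi(\xi*(\lambda^\flat\log))$ are
negligible.
\end{lemma}
\begin{proof}
We have
$\xi*(\lambda^\flat\log)=(\xi*\lambda^\flat)\log-(\xi\log)*\lambda^\flat$ and
$\log k=\cL+\log(k/x)$. So the second assertion follows from the first, applied
to $\phi$ and to $\phi\log$.

Removing Euler factors gives $\lambda^\flat=g*\lambda$, where $g$ is the
restriction of $\mu_\sigma$ to smooth integers. By \eqref{rankin} we may
replace $g$ by $g_{\le U}$. It is therefore enough to bound
$T_\phi(\xi*\lambda)$ for $\xi$ divisor-bounded and supported on $[1,U^3]$.

\medskip\noindent
\textbf{Case (1):} $\lambda=\chi$, of modulus $m_0$. After \eqref{trunc} and
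\eqref{Phi}, the sum becomes
\[
\sum_{d\le U^3}\sum_{e\le U}\xi(d)\kappa(e)\sum_{p\in\cE}\
\sum_{\substack{k\equiv0\ (d)\\ k\equiv1\ (e)}}
\chi(k/d)\,\phi(k/x)\Bigl(1_{p\mid k-1}-\frac1p\Bigr).
\]
Split the inner sum into residue classes modulo $Q=m_0de$. This modulus is less
than $P$, so it is prime to $p$. The sum of $\phi(k/x)$ over a class of any
modulus $Q'$ is $(x/Q')\int\phi+O(1)$. Taking $Q'=Qp$ and $Q'=Q$, we see that
the main terms cancel and each class contributes $O(1)$. The total is
$O(PU^9)$, which is negligible.

\medskip\noindent
\textbf{Case (2):} $\sigma$ has degree $2$. We use the device of Daboussi and
K\'atai \cite{Ka}, much as in the first step of \cite[Section 3]{OA2}. Put
$w(k)=(\xi*\lambda)(k)\phi(k/x)$ and
\[
\Psi(h)=\Phi(h)\,\frac{2^{-\omega_1(h)}}{V_1}
\prod_{i=2}^\nu\frac{2^{1-\omega_i(h)}\,\omega_i(h)}{V_i}\ll1.
\]
Unless $k-1$ is divisible by the square of a prime in $\cP_1$, we have
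\[
\Phi(k-1)\cW(k-1)=\sum_{\substack{\ell h=k-1\\ \ell\in\cP_1}}\Psi(h).
\]
There are $O(x\exp(-\cL^{0.1}))$ exceptional $k\le2x$, and we ignore them.
Split $\cP_1$ into $O(\cL)$ ranges $Y\le\ell<2Y$, where
$\exp(\cL^{0.1})\le Y\le W$. For one such range, the Cauchy--Schwarz inequality
gives
\[
\Bigl|\sum_h\Psi(h)\sum_\ell w(\ell h+1)\Bigr|^2
\ll\frac xY\sum_{\ell,\ell'}
\Bigl|\sum_hw(\ell h+1)\overline{w(\ell'h+1)}\Bigr|.
\]
The terms with $\ell=\ell'$ sum to at most
$\sum_k|w(k)|^2\omega_1(k-1)\ll x\cL^{O(1)}$.

Let $\ell\ne\ell'$. The pairs $(k,k')=(\ell h+1,\ell'h+1)$ are exactly the
integer solutions of $\ell'k-\ell k'=\ell'-\ell$. So the sum over $h$ equals
\[
\sum_{d,d'\le U^3}\xi(d)\overline{\xi(d')}
\sum_{\ell'dm-\ell d'm'=\ell'-\ell}
\lambda(m)\overline{\lambda(m')}\,\phi(dm/x)\,\phi(d'm'/x).
\]
If the inner sum is not empty, divide its equation by $\gcd(\ell'd,\ell d')$
and apply Theorem \ref{harcos}. This bounds the sum over $h$ by
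$O(U^6(xY)^{9/10+\varepsilon})=O(x^{0.91})$.

The square above is thus $O(x^2\cL^{O(1)}/Y+Yx^{1.91})$. So each range, and
hence the whole sum, is negligible.
\end{proof}

\subsection{Type II sums}

\begin{lemma}\label{typeII}
$T_\phi(\mu^\flat_{\sigma,>U}*\Lambda^\flat_{\sigma,>U}*\lambda^\flat)
\ll x\cL^{-D-1}$.
\end{lemma}
\begin{proof}
Let $\psi$ be a Dirichlet character of modulus $\cL^{O(1)}$, let $|t|\le x^3$
and let $y\le2x$. The series $\sum\lambda(m)\psi(m)m^{-s}$ is a Hecke
$L$-function of a character of finite order, possibly imprimitive. By Theorem
\ref{zerofree} and Littlewood's argument, its reciprocal is $O(x^\varepsilon)$
for $\operatorname{Re}s\ge\theta+\varepsilon$ and
$|\operatorname{Im}s|\le x^4$. If $\sigma$ has degree $2$ it has no pole, and
its logarithmic derivative obeys the same bound. Perron's formula gives
\begin{equation}\label{perron}
\sum_{m\le y}u(m)\psi(m)m^{it}\ll y^\theta x^\varepsilon
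\end{equation}
for $u=\mu_\sigma$, and also for $u=\Lambda_\sigma$ in degree $2$. We now write
the convolution as $\alpha*\beta$.

\medskip\noindent
\textbf{Case (1):} $\lambda=\chi$. Take $\alpha=\mu^\flat_{\sigma,>U}$ and
$\beta=\Lambda^\flat_{\sigma,>U}*\lambda^\flat$. Then $|\alpha|\le1$ and
$|\beta|\le\log$. The function $\mu_\sigma^\flat$ is the convolution of
$\mu_\sigma$ with the restriction of $\chi$ to smooth integers $e$. Use
\eqref{perron} when $e\le\sqrt U$. When $e>\sqrt U$, use the trivial bound and
\eqref{rankin}, which also holds with $\sqrt U$ in place of $U$. For
$U\le y\le2x$ we get
\[
\sum_{m\le y}\mu^\flat_\sigma(m)\psi(m)m^{it}
\ll y\,x^\varepsilon U^{-(1-\theta)/2}+y\exp(-\cL^{0.7})\ll_Ry\cL^{-R}.
\]

\medskip\noindent
\textbf{Case (2):} $\sigma$ has degree $2$. Take
$\alpha=\Lambda^\flat_{\sigma,>U}$ and
$\beta=\mu^\flat_{\sigma,>U}*\lambda^\flat$. Then $|\alpha|\le2\log$. The
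powers of primes up to $W$ contribute $O(W\cL)$ to \eqref{perron}, so the bound
$O_R(y\cL^{-R})$ holds for $\Lambda_\sigma^\flat$ too. We have
$|\beta|\le\tau*\tau$. Replace $\beta_n$ by $0$ whenever
$|\beta_n|>\cL^{C_0}$. This changes $T_\phi(\alpha*\beta)$ by
\[
\ll x\cL^{1-C_0}\sum_{n\le2x}\frac{(\tau*\tau)(n)^2}{n}
\ll x\cL^{17-C_0}\ll x\cL^{-D-1}.
\]

\medskip
In both cases $\alpha$ and $\beta$ are now bounded by $\cL^{C_0}$ and supported
on rough integers greater than $U$. Split the sum into $O(\cL)$ pairs of dyadic
ranges $m\in(H,2H]$, $n\in(H',2H']$, with $H,H'\ge U$ and $HH'\asymp x$. By
Mellin inversion,
\[
\phi(mn/x)=\int_{\mathbb R}\widetilde\phi(v)\,(mn/x)^{iv}\,dv
\]
with $\widetilde\phi$ rapidly decreasing. The range $|v|>\cL$ is negligible.
For $|v|\le\cL$, the bounds just proved show that $\alpha_mm^{iv}$ satisfies
\eqref{crit} uniformly in $v$. By Theorem \ref{bilinear}, each pair of ranges
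contributes $O(x\cL^{-D-2})$.
\end{proof}

\subsection{Proof of Theorem \ref{aux}}
\begin{proof}
Take $\phi\ge0$ with $\int\phi=1$. On integers greater than $U$, Vaughan's
identity reads
\[
\Lambda_\sigma^\flat=\mu^\flat_{\sigma,\le U}*(\lambda^\flat\log)
-\mu^\flat_{\sigma,\le U}*\Lambda^\flat_{\sigma,\le U}*\lambda^\flat
+\mu^\flat_{\sigma,>U}*\Lambda^\flat_{\sigma,>U}*\lambda^\flat.
\]
So Lemmas \ref{typeI} and \ref{typeII} give
$T_\phi(\Lambda_\sigma^\flat)\ll x\cL^{-D-1}$ for every $\sigma$, including the
trivial one. Proper prime powers make a negligible contribution, and
$\Lambda_\sigma^\flat(q)=\tr\sigma(\Frob_q)\log q$ for primes $q\ge x$. Expand
the indicator function of $\cC$ in irreducible characters. Writing $\sum'$ for
a sum over primes $q$ with $\Frob_q\in\cC$, we obtain
\begin{equation}\label{cancel}
\sideset{}{'}\sum_q\phi(q/x)\,\Phi(q-1)\,\cW(q-1)\log q\ll x\cL^{-D-1}.
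\end{equation}

Next we evaluate the same sum without $\Phi$, using \eqref{trunc}. For $x$
large, every $e$ in the support of $\kappa$ is prime to $d_M$, so
$\Gal(M(\zeta_e)/\Q)=G\times(\Z/e\Z)^\times$. Apply \eqref{cheb} to these
fields for $e\le U$, and sum by parts. The total error is
$O(U^3x^{\theta+\varepsilon})$. We may assume $\eta\le1-\theta$, as is the case
in our application; in general one decreases $\delta$, which affects nothing
above. The error is then negligible. Completing the sum over $e$ by
\eqref{rankin}, we get
\[
\sideset{}{'}\sum_q\phi(q/x)\,\cW(q-1)\log q
=\frac{|\cC|}{|G|}\,x\sum_e\frac{\kappa(e)}{\varphi(e)}+o(x),
\]
where $\varphi$ is Euler's function.

The sum over $e$ is the expected value of $\cW(h)$ when the events
$\ell\mid h$ are independent with probabilities $1/(\ell-1)$. In this model,
the probability that $\omega_i(h)=1$ for every $i$ tends to
$(\tfrac12\log2)^\nu$, and on that event $\cW(h)\ge1$. As $\cW\ge0$, the sum
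over $e$ is $\gg1$.

Finally, $\Phi+\gamma$ is the indicator function of the integers with a prime
factor in $\cE$. Adding $\gamma$ times the last display to \eqref{cancel}, and
using $\gamma\ge\cL^{-D}/2$, we find
\[
\sideset{}{'}\sum_q\phi(q/x)\bigl(\Phi(q-1)+\gamma\bigr)\cW(q-1)\log q
\gg x\cL^{-D}.
\]
Each term is $O(\cL)$, so $\gg x\cL^{-D-1}$ terms are non-zero.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AHB} L. M. Adleman and D. R. Heath-Brown, \emph{The first case of
Fermat's last theorem}, Invent. Math. 79 (1985).
\bibitem{RQ} \emph{Asymptotic Fermat over almost all real quadratic fields},
preprint, arXiv:2612.28053.
\bibitem{BS} M. A. Bennett and C. M. Skinner, \emph{Ternary Diophantine
equations via Galois representations and modular forms}, Canad. J. Math. 56
(2004).
\bibitem{BVY} M. A. Bennett, V. Vatsal and S. Yazdani, \emph{Ternary
Diophantine equations of signature $(p,p,3)$}, Compos. Math. 140 (2004).
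\bibitem{Bl} D. Blasius, \emph{Hilbert modular forms and the Ramanujan
conjecture}, in Noncommutative Geometry and Number Theory, Vieweg, 2006.
\bibitem{DM} H. Darmon and L. Merel, \emph{Winding quotients and some variants
of Fermat's Last Theorem}, J. Reine Angew. Math. 490 (1997).
\bibitem{Di} M. Dimitrov, \emph{Galois representations modulo $p$ and
cohomology of Hilbert modular varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 38
(2005).
\bibitem{Fo} \'E. Fouvry, \emph{Th\'eor\`eme de Brun--Titchmarsh; application
au th\'eor\`eme de Fermat}, Invent. Math. 79 (1985).
\bibitem{FLS} N. Freitas, B. V. Le Hung and S. Siksek, \emph{Elliptic curves
over real quadratic fields are modular}, Invent. Math. 201 (2015).
\bibitem{FS} N. Freitas and S. Siksek, \emph{The asymptotic Fermat's Last
Theorem for five-sixths of real quadratic fields}, Compos. Math. 151 (2015).
\bibitem{FS2} N. Freitas and S. Siksek, \emph{Criteria for irreducibility of
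mod $p$ representations of Frey curves}, J. Th\'eor. Nombres Bordeaux 27
(2015).
\bibitem{Ha} G. Harcos, \emph{An additive problem in the Fourier coefficients
of cusp forms}, Math. Ann. 326 (2003).
\bibitem{IKO} E. I\c{s}ik, Y. Kara and E. \"Ozman, \emph{On ternary Diophantine
equations of signature $(p,p,2)$ over number fields}, Turkish J. Math. 44
(2020).
\bibitem{Ka} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta
Math. Hungar. 47 (1986).
\bibitem{Kr1} A. Kraus, \emph{Sur l'\'equation $a^3+b^3=c^p$}, Experiment.
Math. 7 (1998).
\bibitem{Kr2} A. Kraus, \emph{Sur le th\'eor\`eme de Fermat sur
$\Q(\sqrt5)$}, arXiv:1410.2420.
\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the
Chebotarev density theorem}, in Algebraic Number Fields, Academic Press, 1977.
\bibitem{Le} P. Lemos, \emph{Serre's uniformity conjecture for elliptic curves
with rational cyclic isogenies}, Trans. Amer. Math. Soc. 371 (2019).
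\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over
number fields and Quasi-Riemann Hypothesis}, preprint, arXiv:2610.26835.
\bibitem{Mo} D. Mocanu, \emph{Asymptotic Fermat for signatures $(p,p,2)$ and
$(p,p,3)$ over totally real fields}, Mathematika 68 (2022).
\bibitem{OA1} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free
half-plane $\Re s>7/8$}, preprint, 30 September 2026,
\url{github.com/openai/math}.
\bibitem{OA2} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors},
preprint, 24 September 2026, \url{github.com/openai/math}.
\bibitem{OA3} OpenAI, \emph{Primitive roots for every admissible integer base},
preprint, 4 October 2026, \url{github.com/openai/math}.
\bibitem{Sa} S. Sahoo, \emph{Generalized Fermat equation over number fields},
preprint, arXiv:2608.28117.
\bibitem{Se72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points
d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).
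\bibitem{Se81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de
densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981).
\bibitem{Ta} R. Taylor, \emph{On Galois representations associated to Hilbert
modular forms}, Invent. Math. 98 (1989).
\end{thebibliography}

\end{document}
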